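\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\numberwithin{lem}{section}
\newtheorem{cor}{Corollary}
\numberwithin{cor}{section}
\newtheorem{ex}{Example}
\numberwithin{ex}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\M{\mathcal M}
\def\C{\pmb{C}}
\def\F{\mathbf F}
\def\E{\mathbf E}
\def\e{\varepsilon}
\newcommand{\dd}[1]{\langle #1\rangle}

\begin{document}

\title[Parallelograms in the Cantor set]{Parallelograms and self-similar subsets of the Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Rao and Wang proved that if a self-similar set with more than one point lies in the middle-third Cantor set, then all its contraction ratios have the form $\pm3^{-m}$, $m\in\N$. Their proof relies on the Salem--Zygmund theorem on sets of uniqueness. We give a proof of about one page, based on an elementary inequality for four points $x$, $x+u$, $x+v$, $x+u+v$ of the Cantor set. We then describe all self-similar subsets by a single formula, and recover the classification of Feng, Rao and Wang for ratios of equal modulus.
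\end{abstract}

\maketitle

\section{Introduction}
\label{S-1}

The middle-third Cantor set $\C$ consists of the sums $\sum_{n\geq1}a_n3^{-n}$ with $a_n\in\{0,2\}$. In 1998 Mattila \cite{Cso98} asked for a description of its self-similar subsets. Feng, Rao and Wang \cite{FRW} gave one, and the purpose of this paper is to reach it by a much shorter route.

By a {\it linear iterated function system} (IFS) we mean a finite family $\Phi=\{\phi_i\}_{i=1}^k$ of maps $\phi_i(x)=\rho_ix+d_i$ on $\R$, with {\it ratios} $\rho_i$ satisfying $0<|\rho_i|<1$. Its {\it attractor} $\F_\Phi$ is the unique non-empty compact set $\F$ with $\F=\bigcup_i\phi_i(\F)$, and it lies in every non-empty compact set that all the $\phi_i$ map into itself \cite{Hut81}. Attractors are called {\it self-similar sets}, and they are {\it non-trivial} if they have more than one point. No separation condition is imposed. We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$.

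Our main goal is a simple proof of the following theorem.

\begin{thm}[{\cite[Theorem 1.1]{FRW}}]
\label{thm-1}
If the attractor of a linear IFS $\Phi$ is non-trivial and contained in $\C$, then every ratio of $\Phi$ equals $\pm3^{-m}$ for some $m\in\N$.
\end{thm}

The proof in \cite{FRW} first shows geometrically that each $|\rho_i|$ is a rational power of $3$. To make the exponent an integer, it invokes the Salem--Zygmund theorem \cite{Sal63}, which characterizes by Pisot numbers the two-map homogeneous Cantor sets that are sets of uniqueness for trigonometric series. Feng, Huang and Rao \cite[Theorem 1.4]{FHR} have an elementary argument for central Cantor sets of ratio $\alpha<1/4$. It needs $\sqrt\alpha<1-2\alpha$, and in the Pisot case, which includes $\alpha=1/3$, they too use sets of uniqueness. Restrictions of a similar kind on ratios and translations follow, in much greater generality, from ergodic-theoretic results on normal numbers \cite{ABS,DGW}. Other Cantor sets are considered in \cite{Zen16}, which we have not been able to consult. We know of no earlier elementary proof of Theorem \ref{thm-1}.

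Here both halves of the theorem come from one inequality for parallelograms in $\C$ (Lemma \ref{lem-par}). The only outside fact needed is that the multiples of an irrational number are dense modulo $1$. The inequality shows that certain numbers $t\neq0$ and $\rho_it$ are rational. Hence $\rho_i$ is rational, and Pisot numbers never enter.

Two devices are taken from \cite[Section 2]{FRW}: comparing $\phi\circ\psi$ with $\psi\circ\phi$, and using density to place a distance near a power of $3$. That the dilates $3^n\C$ avoid a fixed periodic family of intervals is classical; it underlies Rajchman's proof that $\C$ is a set of uniqueness.

The classification also has a short proof, and it can be stated in closed form. In the next theorem the signs $\pm$ are independent of one another.

\begin{thm}
\label{thm-2}
Let $\Phi=\{\phi_i\}_{i=1}^k$ be a linear IFS with non-trivial attractor. Then $\F_\Phi\subseteq\C$ if and only if there are a non-empty set $A\subseteq\N$, a number
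$$
c=\frac12+\sum_{n\in\N\setminus A}\pm3^{-n},
$$
and $m_i\in\N$, $s_i\in\{1,-1\}$ such that, for each $i$, we have $A+m_i\subseteq A$ and
\begin{equation}
\label{e-form}
\phi_i(c+x)=c+s_i3^{-m_i}x+\sum_{n\in A\setminus(A+m_i)}\pm3^{-n},\qquad x\in\R.
\end{equation}
\end{thm}

The sum in \eqref{e-form} has at most $m_i$ terms, one for each residue class modulo $m_i$ that meets $A$.

\begin{ex}
Take $A=\N\setminus\{2\}$ and $c=\frac12-\frac19$. Then $A\setminus(A+2)=\{1,4\}$ and $A\setminus(A+3)=\{1,3,5\}$. So any IFS made of the maps
$$
c+x\mapsto c\pm\frac x9\pm\frac13\pm\frac1{81},\qquad
c+x\mapsto c\pm\frac x{27}\pm\frac13\pm\frac1{27}\pm\frac1{243}
$$
has its attractor in $\C$.
\end{ex}

Section \ref{S-2} contains the whole proof of Theorem \ref{thm-1}, and Section \ref{S-3} that of Theorem \ref{thm-2}. In Section \ref{S-4} we pass to the notation of \cite{FRW}, recover Theorems 1.2 and 1.3 of that paper, and give a finite test for arbitrary ratios.

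\section{The proof of Theorem \ref{thm-1}}
\label{S-2}

Let $\dd{x}$ be the distance from $x$ to the nearest {\it even} integer, and put $K=[0,1]+2\Z$. Since the ternary digits of points of $\C$ are even, $3^n\C\subseteq K$ for every $n\in\Z$.

\begin{lem}
\label{lem-par}
Suppose that $x$, $x+u$, $x+v$, $x+u+v$ belong to $\C$. If $n\in\Z$ and neither $3^nu$ nor $3^nv$ is an integer, then
$$
\dd{3^nu}+\dd{3^nv}\leq1.
$$
\end{lem}

\begin{proof}
Let $u',v'\in(-1,1)$ be congruent to $3^nu,3^nv$ modulo $2$, and let $y=3^nx$. The points $y$, $y+u'$, $y+v'$, $y+u'+v'$ lie in $K$. A step shorter than $1$ cannot cross a gap of $K$, so all four lie in one interval of length $1$. They form a set of diameter $|u'|+|v'|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Since $\F_\Phi$ is non-trivial, two maps $\phi,\psi\in\Phi$ have different fixed points, and so do not commute. The maps $f=\phi\circ\psi$ and $g=\psi\circ\phi$ have the same ratio $\lambda$, so $g=f+t$ for a constant $t\neq0$.

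Let $h$ be a composition of maps in $\Phi$, possibly the identity, and let $\sigma$ be its ratio. For $z\in\F_\Phi$ and $j\in\N$, the four points
$$
h\circ f_1\circ f^{j-1}\circ f_2(z),\qquad f_1,f_2\in\{f,g\},
$$
lie in $\C$. Changing $f_1$ from $f$ to $g$ adds $\sigma t$, and changing $f_2$ from $f$ to $g$ adds $\lambda^j\sigma t$. By Lemma \ref{lem-par},
\begin{equation}
\label{e-key}
\dd{3^n\sigma t}+\dd{3^n\lambda^j\sigma t}\leq1\qquad(n\in\Z,\ j\in\N),
\end{equation}
provided neither number in brackets is an integer.

\smallskip
{\it Step 1. Each $|\rho_i|$ is a rational power of $3$.}
Otherwise the numbers $3^n|\rho_i^lt|$, with $n\in\Z$ and $l\in\N$, are dense in $(0,\infty)$. Choose one of them, $w$, with $1/(1+|\lambda|)<w<1$. For $\sigma=\rho_i^l$ and $j=1$, inequality \eqref{e-key} reads $w+|\lambda|w\leq1$, which is false.

\smallskip
{\it Step 2. Each $\sigma t$ is rational.}
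Suppose that $\sigma t$ is irrational, and put $\delta_n=\dd{3^n\sigma t}$. Then $\delta_n\notin\{0,\frac12\}$ and $\delta_{n+1}=\dd{3\delta_n}$. Since $\dd{\cdot}\geq\frac12$ on $[\frac12,\frac32]$, we have $\delta_{n+1}=3\delta_n$ whenever $\delta_n$ and $\delta_{n+1}$ are both less than $\frac12$. This tripling cannot go on forever, so $\delta_n>\frac12$ for infinitely many $n\in\N$.

By Step 1, $|\lambda|^q=3^{-p}$ for some $p,q\in\N$. Among the indices just found, take two that are congruent modulo $p$, say $n$ and $n-pl$ with $l\in\N$. For $j=ql$, inequality \eqref{e-key} reads $\delta_n+\delta_{n-pl}\leq1$, which is false.

\smallskip
Step 2, with $\sigma=1$ and $\sigma=\rho_i$, shows that $\rho_i=\rho_it/t$ is rational. By unique factorization, a rational power of $3$ is a rational number only if its exponent is an integer. Hence $|\rho_i|=3^{-m}$ with $m\in\Z$, and $m\geq1$ because $|\rho_i|<1$.
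\end{proof}

\section{The proof of Theorem \ref{thm-2}}
\label{S-3}

Every $x\in\C$ can be written uniquely as
$$
x=\frac12+\sum_{n=1}^\infty\e_n(x)3^{-n},\qquad\e_n(x)\in\{1,-1\},
$$
its $n$-th ternary digit being $1+\e_n(x)$. Set $\e_n=0$ for $n\leq0$. The following lemma replaces the addition and subtraction principles of \cite[Section 3]{FRW}. Working from an irrational base point removes their exceptional cases.

\begin{lem}
\label{lem-dig}
Let $\F\subseteq\C$ contain an irrational point $y$. Let $\phi(x)=s3^{-m}x+d$, with $s=\pm1$ and $m\in\N$, map $\F$ into $\C$. Then for each $n\in\Z$ the function $\e_{n+m}\circ\phi-s\e_n$ is constant on $\F$.
\end{lem}

\begin{proof}
Fix $x\in\F$ and put
$$
\alpha_n=s\big(\e_n(x)-\e_n(y)\big),\qquad
\beta_n=\e_{n+m}(\phi(x))-\e_{n+m}(\phi(y)).
$$
We must show that $\alpha_n=\beta_n$ for all $n$. These numbers lie in $\{0,2,-2\}$ and vanish for $n\leq-m$, and $\sum_n\alpha_n3^{-n}=s(x-y)=\sum_n\beta_n3^{-n}$. If the two sequences first differ at $N$, then
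\begin{equation}
\label{e-carry}
2\leq|\alpha_N-\beta_N|=\Big|\sum_{n>N}(\alpha_n-\beta_n)3^{N-n}\Big|\leq4\sum_{l=1}^\infty3^{-l}=2.
\end{equation}
Equality forces $(\alpha_n,\beta_n)$ to be $(2,-2)$ for all $n>N$, or $(-2,2)$ for all $n>N$. Then $\e_n(y)$ is eventually constant, and $y$ is rational, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
If the $\phi_i$ have the stated form, they map the compact set $\{c+\sum_{n\in A}\pm3^{-n}\}\subseteq\C$ into itself. So this set contains $\F_\Phi$.

Conversely, suppose that $\F=\F_\Phi\subseteq\C$. By Theorem \ref{thm-1}, $\rho_i=s_i3^{-m_i}$ with $s_i=\pm1$ and $m_i\in\N$. Each point of $\F$ lies in arbitrarily small similar copies of $\F$ inside $\F$. Thus $\F$ is perfect, hence uncountable, and Lemma \ref{lem-dig} applies to every $\phi_i$. Let
\begin{equation}
\label{e-A}
A=\{n\in\N:\ \e_n\mbox{ is not constant on }\F\}.
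\end{equation}
This set is non-empty since $\F$ is non-trivial.

For $n\in A$, the $\pm1$-valued functions $\e_{n+m_i}\circ\phi_i$ and $s_i\e_n$ differ on $\F$ by a constant, and the second takes both values. So the constant is zero:
\begin{equation}
\label{e-shift}
\e_{n+m_i}(\phi_i(x))=s_i\e_n(x)\qquad(n\in A,\ x\in\F).
\end{equation}
In particular $A+m_i\subseteq A$. For $n\notin A+m_i$, the function $\e_{n-m_i}$ is constant on $\F$, and by the lemma so is $\e_n\circ\phi_i$.

Put $c=\frac12+\sum_{n\in\N\setminus A}\e_n(x)3^{-n}$, which is the same for all $x\in\F$. By \eqref{e-shift}, for $x\in\F$,
$$
\phi_i(x)-c=\sum_{n\in A}\e_n(\phi_i(x))3^{-n}
=s_i3^{-m_i}(x-c)+\sum_{n\in A\setminus(A+m_i)}\e_n(\phi_i(x))3^{-n}.
$$
The signs in the last sum do not depend on $x$. An affine map is determined by its values on $\F$, so \eqref{e-form} follows.
\end{proof}

\section{Criteria in terms of intrinsic expansions}
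\label{S-4}

The classification in \cite{FRW} concerns the inclusion $a+\F_\Phi\subseteq\C$, where $a=\sum_{n\geq1}a_n3^{-n}$ with $a_n\in\{0,2\}$, and $\Phi$ is normalized as follows:
$$
\phi_i(x)=s_i3^{-m_i}x+d_i,\qquad s_i=\pm1,\quad m_i\in\N,\quad 0\leq d_i\leq1.
$$
Here $d_1=0$, some $d_i$ is non-zero, and $s_i=1$ whenever $d_i=0$. We keep these assumptions throughout the section.

Each $d_i$ is written in its {\it intrinsic expansion} $\sum_{n\geq1}u_{i,n}3^{-n}$. This means that the digits lie in $\{0,2,-2\}$, the first non-zero digit (if any) is $2$, and the sequence ends neither in $(2,-2,-2,\ldots)$ nor in $(-2,2,2,\ldots)$. By the case of equality in \eqref{e-carry}, a number has only one such expansion. Put
$$
e_n=1-a_n,\qquad B=\{n:\ u_{i,n}\neq0\mbox{ for some }i\},\qquad
\Lambda=m_1\N_0+\cdots+m_k\N_0.
$$
The next criterion takes the place of \cite[Theorem 4.1]{FRW}, which imposes a condition for every finite word over $\{1,\ldots,k\}$.

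\begin{thm}
\label{thm-3}
We have $a+\F_\Phi\subseteq\C$ if and only if, for every $i$,
\begin{itemize}
\item[(i)] $u_{i,n}\in\{0,2e_n\}$ for all $n\in\N$;
\item[(ii)] $u_{i,n+m_i}=e_{n+m_i}-s_ie_n$ for all $n\in B+\Lambda$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that $\F=a+\F_\Phi\subseteq\C$, and define $A$ by \eqref{e-A}. The set $\F$ contains $a$ and is the attractor of the maps $x\mapsto a+\phi_i(x-a)$, which send $a$ to $a+d_i$. Let $w_{i,n}=\e_n(a+d_i)-\e_n(a)$, so that $d_i=\sum_nw_{i,n}3^{-n}$. Since $\e_n(a)=-e_n$, we have $w_{i,n}\in\{0,2e_n\}$, and \eqref{e-shift} at $x=a$ gives
$$
w_{i,n+m_i}=e_{n+m_i}-s_ie_n\qquad(n\in A).
$$
For $i=1$ this says that $e_{n+m_1}=e_n$ on $A$. If $w_{i,n}\neq0$, then $n\in A$, and hence $w_{i,n+m_1}\in\{0,w_{i,n}\}$. This excludes the two forbidden endings. The first non-zero digit cannot be $-2$, because $d_i\geq0$. Therefore $w_{i,n}=u_{i,n}$. It follows that $B\subseteq A$, so $B+\Lambda\subseteq A$, and (i) and (ii) hold.

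Conversely, assume (i) and (ii). Let $\E$ be the compact set of sums $\sum_{n\in B+\Lambda}v_n3^{-n}$ with $v_n\in\{0,2e_n\}$. Then $a+\E\subseteq\C$. Apply $\phi_i$ to such a sum. For $n\in B+\Lambda$, the coefficient at position $n+m_i$ becomes
$$
u_{i,n+m_i}+s_iv_n=e_{n+m_i}+s_i(v_n-e_n)=e_{n+m_i}\pm1\in\{0,2e_{n+m_i}\}.
$$
At any other position $p$ it is $u_{i,p}$, which lies in $\{0,2e_p\}$ and vanishes unless $p\in B$. Thus $\phi_i(\E)\subseteq\E$ for all $i$, and $\F_\Phi\subseteq\E$.
\end{proof}

The following corollary is \cite[Theorem 1.2]{FRW} when all $s_i=1$, and \cite[Theorem 1.3]{FRW} otherwise. In the terminology used there, (2) says that the column $(u_{i,n})_i$ is positive if $a_n=0$ and negative if $a_n=2$.

\begin{cor}
\label{cor-1}
Let $m_i=m$ for all $i$. Then $a+\F_\Phi\subseteq\C$ if and only if there is a finite non-empty set $\M\subset\N$, with at most one element in each residue class modulo $m$, such that
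\begin{itemize}
\item[(1)] $a_{n+mj}=a_n$ for $n\in\M$ and $j\in\N$;
\item[(2)] for $n\in\M$, the digits $u_{1,n},\ldots,u_{k,n}$ lie in $\{0,2e_n\}$ and are not all zero;
\item[(3)] $u_{i,n+mj}=(1-s_i)e_n$ for $n\in\M$, $j\in\N$ and all $i$;
\item[(4)] $u_{i,n}=0$ for $n\notin\M+m\N_0$ and all $i$.
\end{itemize}
\end{cor}

\begin{proof}
Assume (i) and (ii). Let $\M$ consist of the least element of $B$ in each residue class modulo $m$ that meets $B$. Then $B+\Lambda=\M+m\N_0$, and (2) and (4) hold. Condition (ii) with $i=1$ gives (1), and with general $i$ it then gives (3).

Conversely, (2) and (4) give $B+\Lambda=\M+m\N_0$. Then (1) and (3) give (ii), and (1)--(4) give (i).
\end{proof}

Finally, let the $m_i$ be arbitrary, and put
$$
r=\gcd(m_1,\ldots,m_k),\qquad \ell=\gcd(m_i:\ d_i=0),\qquad D=\max_im_i,
$$
and $L=(\min_im_i/r-1)(D/r-1)$. We use the bound of \cite[Theorem 1]{Bra42}: $ry\in\Lambda$ for every integer $y\geq L$. Conditions (1) and (2) below are the periodicity conditions of \cite[Theorems 6.1 and 6.2]{FRW}. Condition (3) replaces the test over words in those theorems by a test on single digits.

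\begin{cor}
We have $a+\F_\Phi\subseteq\C$ if and only if the following hold for each residue class $R$ modulo $r$ that meets $B$, where $N=\min(B\cap R)+rL$:
\begin{itemize}
\item[(1)] $a_{n+\ell}=a_n$ for $n\in R$ with $n\geq N$;
\item[(2)] $u_{i,n+\ell}=u_{i,n}$ for all $i$ and $n\in R$ with $n\geq N+D$;
\item[(3)] conditions {\rm(i)} and {\rm(ii)} of Theorem \ref{thm-3} hold for $n\in R$ with $n<N+D+\ell$.
\end{itemize}
\end{cor}

\begin{proof}
On a class that misses $B$, conditions (i) and (ii) hold trivially. On a class $R$ that meets $B$, every $n\geq N$ belongs to $B+\Lambda$.

Assume (i) and (ii), so that (3) holds. By (ii), the sequence $(e_n)_{n\in R,\,n\geq N}$ is unchanged by $n\mapsto n+m_i$ whenever $d_i=0$. Hence it is unchanged by $n\mapsto n+\ell$, which is (1). For $n\in R$ with $n\geq N+D$ we have $u_{i,n}=e_n-s_ie_{n-m_i}$, and (2) follows.

Conversely, let $n\in R$ with $n\geq N+D+\ell$. By (1) and (2), conditions (i) and (ii) at $n$ are the same as at $n-\ell$. So they follow from (3) by induction.
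\end{proof}

\end{document}
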